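\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ram}{\mathrm{Ram}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the list-Ramsey threshold for families of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cF$ be a finite family of graphs, none of which is a forest. Kuperwasser and Samotij showed that the binomial random graph becomes list-Ramsey for $\cF$ at density $n^{-1/m_2(\cF)}$. The $1$-statement of their theorem is inherited from R\"odl and Ruci\'nski, and the work lies in the $0$-statement.

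We give a short proof of this $0$-statement from first principles. The discharging and case analysis of the original argument are replaced by two colouring lemmas that do not mention $\cF$, and the probabilistic part is reduced to a single geometric series.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A graph $G$ is \emph{$r$-Ramsey} for a graph $F$ if one cannot colour the edges of $G$ with $r$ colours without creating a monochromatic copy of $F$. R\"odl and Ruci\'nski~\cite{RodRuc93,RodRuc95} determined when the binomial random graph $G_{n,p}$ acquires this property. Their answer is given by the \emph{maximum $2$-density}
\[
  m_2(F) \coloneqq \max\left( \left\{ \frac{e_J-1}{v_J-2} \colon J \subseteq F,\ v_J \ge 3 \right\} \cup \left\{\frac12\right\} \right),
\]
which exceeds $1$ exactly when $F$ contains a cycle. We record the $1$-statement of their theorem.

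\begin{thm}[R\"odl--Ruci\'nski~\cite{RodRuc95}]
  \label{thm:RR}
  Let $r \ge 2$ and let $F$ be a graph containing a cycle. There is a constant $c_1$ such that $G_{n,p}$ is a.a.s.\ $r$-Ramsey for $F$ whenever $p \ge c_1 n^{-1/m_2(F)}$.
\end{thm}

They also proved the matching $0$-statement. Kuperwasser and Samotij~\cite{KupSam23} extended it in two directions at once: several graphs may be forbidden, and each edge may have its own list of colours, as in the list Ramsey numbers of Alon, Buci\'c, Kalvari, Kuperwasser, and Szab\'o~\cite{ABKKS21}.

\begin{dfn}[List-Ramsey]
  Let $\cF$ be a family of graphs. We write $G \in \Ram_\ell(\cF,r)$ if the edges of $G$ can be given lists of $r$ colours so that every colouring from the lists contains a monochromatic copy of a member of $\cF$.
\end{dfn}

For a finite nonempty family $\cF$, put $m_2(\cF) \coloneqq \min_{F \in \cF} m_2(F)$. The purpose of this paper is to give a simpler proof of the main result of~\cite{KupSam23}.

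\begin{thm}[{Kuperwasser--Samotij~\cite[Theorem~1.5]{KupSam23}}]
  \label{thm:main}
  Let $r \ge 2$ and let $\cF$ be a finite family of graphs with $m_2(\cF) > 1$. There are constants $c_0, c_1 > 0$ such that
  \[
    \lim_{n \to \infty} \Pr\big(G_{n,p} \in \Ram_\ell(\cF,r)\big) =
    \begin{cases}
      1, & p \ge c_1 n^{-1/m_2(\cF)}, \\
      0, & p \le c_0 n^{-1/m_2(\cF)}.
    \end{cases}
  \]
\end{thm}

As in~\cite{KupSam23}, the $1$-statement is obtained by giving all edges the same list and applying Theorem~\ref{thm:RR} to a member of $\cF$ of smallest $2$-density. Our proof of the $0$-statement quotes no earlier results. Families that contain a forest are the subject of separate theorems in~\cite{KupSam23}, which we do not revisit.

\subsection{Relation to earlier work}

Following R\"odl and Ruci\'nski~\cite{RodRuc93} and Nenadov and Steger~\cite{NenSte16}, we split the $0$-statement into a probabilistic lemma and a deterministic lemma.

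The main saving is in the deterministic lemma. Its proof in~\cite{KupSam23}, which builds on work of Friedgut, Kuperwasser, Samotij, and Schacht~\cite{FKSS22}, studies a minimal list-Ramsey graph by discharging. Each of the three resulting configurations is analysed twice, according to whether $m_2(\cF)>2$, and further arguments deal with $K_4$-cores, cubic graphs, $4$-regular graphs, $K_5$, and $K_6$. We instead round the fractional colouring that gives each edge half of each of its two colours. This settles the range $m_2(\cF) > 2$ outright. In the remaining range we first contract the dense parts of the graph, and colour those by a simple induction.

The rounding lemma (Lemma~\ref{lem:rounding}) is not new in substance. It follows from Edmonds' matroid covering theorem~\cite{Edm65} and Seymour's theorem on list colouring of matroids~\cite{Sey98}, applied to the matroid of subgraphs with $2$-density at most an integer $k$. Kuperwasser, Samotij, and Wigderson~\cite[Appendix~B]{KSW23} used this matroid for an asymmetric Ramsey problem without lists. We include a direct proof by the standard uncrossing method, which goes back to Edmonds~\cite{Edm70}. The contraction step is familiar from the theory of packing spanning trees~\cite{NW61,Tut61}, and Lemma~\ref{lem:degenerate} streamlines the vertex-deletion arguments for $2$-density two in~\cite[Section~4]{KupSam23}. What we add is the observation that these tools together cover every family.

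For the probabilistic lemma we use the clusters of~\cite{KupSam23} and a version of their exploration process, with two changes. We stop as soon as the explored graph is too dense, so no cutoff at $\log n$ vertices is needed. We also note that a cluster with a dense subgraph is itself dense. This yields, at almost no cost, the bound on the maximum density of clusters that~\cite{KupSam23} mentions but does not prove.

\subsection{Organization of the paper}

Section~\ref{sec:outline} states the two lemmas and deduces Theorem~\ref{thm:main} from them. They are proved in Sections~\ref{sec:prob} and~\ref{sec:det}, respectively.

\section{Outline of the proof}
\label{sec:outline}

Fix a number $t > 1$, which will eventually be $m_2(\cF)$. For a graph $H$, let
\[
  \phi(H) \coloneqq e_H - t v_H
  \qquad\text{and}\qquad
  m(H) \coloneqq \max\{e_J/v_J \colon J \subseteq H,\ v_J \ge 1\}.
\]
Note that $\phi(H \cup H') = \phi(H) + \phi(H') - \phi(H \cap H')$.

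\begin{dfn}
  A graph $F$ is \emph{critical} if it is minimal under inclusion subject to $v_F \ge 3$ and $\phi(F) \ge \phi(K_2)$.
\end{dfn}

The last inequality says that $e_F - 1 \ge t(v_F-2)$. Hence a graph has $2$-density at least $t$ if and only if it has a critical subgraph. Critical graphs are strictly $2$-balanced, and we need two standard properties of such graphs (for the second, compare~\cite[Lemma~3.3]{NenSte16}).

\begin{fact}
  \label{fact:critical}
  Let $F$ be a critical graph.
  \begin{enumerate}[label=(\alph*)]
  \item\label{item:growth}
    If a graph $H$ shares an edge with $F$, then $\phi(H \cup F) \ge \phi(H)$. The inequality is strict if $F \not\subseteq H$ and the two graphs share at least three vertices.
  \item\label{item:connected}
    $F$ is $2$-connected.
  \end{enumerate}
\end{fact}

\begin{proof}
  By minimality, every $J \subsetneq F$ with an edge satisfies $\phi(J) \le \phi(K_2) \le \phi(F)$, and the first inequality is strict if $v_J \ge 3$. Taking $J = H \cap F$ gives~\ref{item:growth}, the case $F \subseteq H$ being trivial. Next, $F$ has no isolated vertex, since deleting one would increase $\phi$. So if~\ref{item:connected} fails, then $F$ is the union of two proper subgraphs that each have an edge and share at most one vertex. This gives $\phi(F) \le 2\phi(K_2) + t = \phi(K_2) + 1 - t < \phi(K_2)$, a contradiction.
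\end{proof}

\begin{dfn}[\cite{KupSam23}]
  The \emph{$\cF$-hypergraph} of a graph $G$ has vertex set $E(G)$ and one hyperedge for each copy in $G$ of a member of $\cF$. An \emph{$\cF$-cluster} is a nonempty graph without isolated vertices whose $\cF$-hypergraph is connected.
\end{dfn}

\begin{lemma}[The Probabilistic Lemma]
  \label{lem:prob}
  Suppose that $t>1$ is rational and that $\cF$ is a finite family of critical graphs. There is $c_0 > 0$ such that, for $p \le c_0 n^{-1/t}$, a.a.s.\ $m(C) \le t$ for all $\cF$-clusters $C \subseteq G_{n,p}$.
\end{lemma}

\begin{lemma}[The Deterministic Lemma]
  \label{lem:det}
  Suppose that $t > 1$ and $m(G) \le t$. From any lists of size two, the edges of $G$ can be coloured so that no critical graph is monochromatic.
\end{lemma}

\begin{proof}[Proof of the $0$-statement in Theorem~\ref{thm:main}]
  Let $t \coloneqq m_2(\cF)$. Replace each member of $\cF$ by a critical subgraph; a colouring that avoids the new family also avoids the old one. The components of the $\cF$-hypergraph split the edges of $G_{n,p}$ into $\cF$-clusters, and each copy of a member of $\cF$ lies in just one of them. By Lemma~\ref{lem:prob}, a.a.s.\ all these clusters have $m(C) \le t$. On this event, given any lists of size $r$, keep two colours from each list and colour the clusters separately using Lemma~\ref{lem:det}. No member of $\cF$ is monochromatic.
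\end{proof}

\section{Proof of the Probabilistic Lemma}
\label{sec:prob}

Write $t = a/b$ with positive integers $a$ and $b$, so that $b\phi$ takes integer values. Throughout this section, a \emph{copy} is a copy of a member of $\cF$.

Let $C$ be an $\cF$-cluster with $m(C) > t$. If $H \subsetneq C$ has an edge, then some copy in $C$ shares an edge with $H$ without being contained in $H$. We can therefore grow any such $H$ into $C$ by adding copies, and by Fact~\ref{fact:critical}\ref{item:growth} this never decreases $\phi$. Starting from a subgraph with $\phi(H) > 0$, we conclude that $\phi(C) > 0$.

Now grow $C$ again, this time from a single edge $C_0$, numbering vertices and edges in order of arrival. Ties are broken using fixed orderings of the vertices and edges of each member of $\cF$. As long as $\phi(C_{i-1}) \le 0$, we have $C_{i-1} \ne C$, and we perform step $i$ as follows. Its \emph{root} is the first edge of $C_{i-1}$ that lies in a copy $F_i \subseteq C$ with $F_i \not\subseteq C_{i-1}$. We choose such a copy and set $C_i \coloneqq C_{i-1} \cup F_i$. The process stops after some number $\ell \ge 1$ of steps. Call any graph $W = C_\ell$ that can arise in this way an \emph{$\ell$-witness}. It satisfies
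\begin{equation}
  \label{eq:witness}
  e_W \ge \ell \qquad\text{and}\qquad \phi(W) \ge 1/b.
\end{equation}

\begin{claim}
  \label{claim:count}
  There is $K = K(\cF,t) \ge 1$ such that, for every $\ell \ge 1$, there are at most $K^\ell$ isomorphism types of $\ell$-witnesses.
\end{claim}

\begin{proof}
  Let $M$ bound the numbers of vertices and of edges of all members of $\cF$. Then $C_\ell$ has at most $M\ell$ vertices and at most $M\ell$ edges.

  Call step $i$ \emph{degenerate} if $F_i$ and $C_{i-1}$ share a vertex outside the root. The integer $b\phi(C_i)$ starts at $b - 2a \ge 1-2a$ and is nonpositive before the last step. By Fact~\ref{fact:critical}\ref{item:growth}, it never decreases, and it increases at each degenerate step. So there are at most $2a$ degenerate steps.

  The numbered graph $C_\ell$ can be rebuilt, step by step, from the following data.
  \begin{enumerate}[label=(\roman*)]
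  \item
    The numbers of the $\ell$ roots. This sequence is nondecreasing, because once all copies through an edge have been absorbed, that edge is never again a root. Hence there are at most $\binom{M\ell+\ell}{\ell} \le 2^{(M+1)\ell}$ choices.
  \item
    For each step, the member of $\cF$ that is used and the ordered pair of its vertices that is placed on the root. There are at most $(|\cF|M^2)^\ell$ choices.
  \item
    All other identifications. Each is a triple consisting of a step $i$, a vertex of the member of $\cF$ used at that step, and the number of a vertex of $C_{i-1}$. There are at most $M^2\ell^2$ possible triples and at most $2aM$ of them occur, so there are at most $(M^2\ell^2+1)^{2aM}$ choices.
  \end{enumerate}
  The last bound is polynomial in $\ell$, so the product is at most $K^\ell$ for a suitable $K$.
\end{proof}

Let $c_0 \coloneqq 1/(2K)$ and $p \le c_0 n^{-1/t}$. By~\eqref{eq:witness}, the probability that $G_{n,p}$ has a subgraph isomorphic to a given $\ell$-witness $W$ is at most
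\[
  n^{v_W} p^{e_W} \le c_0^{e_W} n^{-\phi(W)/t} \le c_0^\ell\, n^{-1/a}.
\]
Every cluster with $m(C) > t$ contains a witness. Thus $G_{n,p}$ contains such a cluster with probability at most $\sum_{\ell \ge 1} (Kc_0)^\ell n^{-1/a} = n^{-1/a}$. \qed

\section{Proof of the Deterministic Lemma}
\label{sec:det}

In this section every edge $e$ has a list $L(e)$ of two colours, and all colourings are chosen from these lists.

\subsection{Two colouring lemmas}

The first lemma halves a bound on the number of edges. For $k=1$ it is the two-colour list version~\cite{Sey98} of Nash-Williams' theorem on covering by forests.

\begin{lemma}[Rounding]
  \label{lem:rounding}
  Let $k \ge 1$ be an integer and let $G$ be a loopless multigraph in which every subgraph $J$ with an edge has $e_J \le 2k(v_J-2)+2$. Then $G$ has a colouring in which every monochromatic subgraph $J$ with an edge has $e_J \le k(v_J-2)+1$.
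\end{lemma}

\begin{proof}
  For $X \subseteq E(G)$, let $f(X) \coloneqq k(v(X)-2)+1$, where $v(X)$ is the number of vertices covered by $X$. The function $f$ is integer-valued and submodular, that is, $f(X \cup Y) + f(X \cap Y) \le f(X)+f(Y)$.

  Consider assignments of weights $w(e,c) \in [0,1]$ to the pairs $(e,c)$ with $c \in L(e)$, such that the two weights of each edge sum to $1$ and
  \begin{equation}
    \label{eq:constraint}
    w_c(X) \coloneqq \sum_{e \in X \colon c \in L(e)} w(e,c) \le f(X)
  \end{equation}
  for every colour $c$ and every nonempty $X \subseteq E(G)$. These assignments form a polytope, which by assumption contains the constant assignment $1/2$. Let $w$ be an extreme point. If $w$ is integral, it is the desired colouring, so suppose that it is not.

  Call a nonempty set $X$ \emph{$c$-tight} if equality holds in~\eqref{eq:constraint}. If two $c$-tight sets $X$ and $Y$ intersect, then $X \cup Y$ and $X \cap Y$ are $c$-tight too, since
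  \[
    f(X)+f(Y) = w_c(X \cup Y) + w_c(X \cap Y) \le f(X \cup Y) + f(X \cap Y) \le f(X)+f(Y).
  \]
  Sort the \emph{fractional} pairs, those with $0 < w(e,c) < 1$, into groups. All those for which $e$ lies in no $c$-tight set form a single \emph{free} group. Two other pairs $(e,c)$ and $(e',c')$ are in the same group if $c = c'$ and the edges $e$ and $e'$ lie in exactly the same $c$-tight sets.

  We claim that a fractional pair $(e,c)$ outside the free group is not alone in its group. Let $A$ be the intersection of all $c$-tight sets containing $e$, which is $c$-tight, and let $B$ be the union of all $c$-tight subsets of $A \setminus \{e\}$. The maximal such subsets are disjoint, so $w_c(B)$ is an integer, and hence so is $w_c(A \setminus B)$. There is thus a fractional pair $(e',c)$ with $e' \in A \setminus B$ and $e' \ne e$. Every $c$-tight set containing $e$ contains $A$, and so contains $e'$. Conversely, a $c$-tight set $X$ containing $e'$ but not $e$ would give $e' \in X \cap A \subseteq B$. This proves the claim.

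  Form an auxiliary multigraph on the groups, in which each edge of $G$ with fractional weights joins the groups of its two pairs. It has an edge, and only the free group can have degree less than two, so it contains a cycle (possibly a loop). Go around this cycle and, along each of its edges, move weight $\eps$ from the first pair to the second. The total weight of every edge of $G$ and of every group is unchanged. For a $c$-tight set $X$, the fractional pairs $(e,c)$ with $e \in X$ form a union of groups, so $w_c(X)$ is unchanged as well. We therefore stay in the polytope for all sufficiently small $\eps$ of either sign, contradicting the choice of $w$.
\end{proof}

Recall that a graph is \emph{$2$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most two.

\begin{lemma}
  \label{lem:degenerate}
  Every graph $G$ with $m(G) \le 2$ has a colouring in which each colour class is triangle-free and $2$-degenerate.
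\end{lemma}

\begin{proof}
  Call such a colouring \emph{good}. We first show that a good colouring of $G-u$ extends to a good colouring of $G$ in each of the following situations:
  \begin{enumerate}[label=(\roman*)]
  \item\label{item:three}
    $\deg(u) \le 3$;
  \item\label{item:four}
    $\deg(u) = 4$, and $u$ has two neighbours $x$ and $y$ such that $xy$ is either a non-edge or an edge whose colour is not in $L(ux)$.
  \end{enumerate}
  Situation~\ref{item:three} reduces to~\ref{item:four} by temporarily attaching pendant edges, with arbitrary lists, to $u$. In~\ref{item:four}, let $z$ and $z'$ be the other two neighbours of $u$, and let $\gamma$ be the colour of $zz'$ (any colour, if this is a non-edge). Choose $\alpha \in L(uz)$ and $\beta \in L(uz')$ so that the set $\{\alpha,\beta\}$ is none of
  \[
    \{\gamma\}, \qquad L(ux), \qquad L(uy).
  \]
  This is possible: if $L(uz) = L(uz')$, take $\alpha = \beta \ne \gamma$, and otherwise the four choices give four different sets. Colour $uz$ with $\alpha$ and $uz'$ with $\beta$, and give $ux$ and $uy$ colours outside $\{\alpha,\beta\}$. Each colour appears at most twice at $u$, so the classes remain $2$-degenerate. The only triangles at $u$ that could be monochromatic are $uxy$ and $uzz'$, and these are excluded by~\ref{item:four} and by $\{\alpha,\beta\} \ne \{\gamma\}$.

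  Now use induction on $v_G$. We are done if some vertex has degree at most three, or has degree four and two non-adjacent neighbours. Otherwise, as the average degree is at most four, every component of $G$ is a $K_5$. If all ten lists of a $K_5$ agree, colour it as two $5$-cycles. If not, it has adjacent edges $xy$ and $ux$ with different lists. Give $xy$ a colour outside $L(ux)$, add the two vertices other than $u$, $x$, $y$ one at a time using~\ref{item:three}, and finally add $u$ using~\ref{item:four}.
\end{proof}

\subsection{Colouring sparse graphs}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
  There are two cases.

  \medskip
  \noindent
  \textit{Case 1. $t > 2$.}
  Let $k \ge 2$ be the integer with $k < t \le k+1$. Every $J \subseteq G$ with an edge satisfies
  \[
    e_J - 1 \le (k+2)(v_J-2) \le 2k(v_J-2).
  \]
  Indeed, for $v_J \le 2k+3$ the first inequality follows from $\binom{v_J}{2} - 1 = \frac{v_J+1}{2}(v_J-2)$, and for $v_J \ge 2k+3$ it follows from $e_J \le (k+1)v_J$. By Lemma~\ref{lem:rounding}, there is a colouring in which every colour class has $2$-density at most $k < t$.

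  \medskip
  \noindent
  \textit{Case 2. $t \le 2$.}
  Start with the partition of $V(G)$ into singletons. Whenever some $s \ge 2$ parts have at least $2s-1$ edges running between them, merge these parts into one. Write $e(P)$ for the number of edges inside a part $P$. By induction, $e(P) \ge 2|P|-2$ for all parts, and a part formed by merging $P_1, \dotsc, P_s$ even has
  \begin{equation}
    \label{eq:dense}
    e(P) \ge \sum_{i=1}^s (2|P_i|-2) + 2s-1 = 2|P|-1.
  \end{equation}
  When no merger is possible, let $G'$ be the multigraph obtained by contracting each part and discarding the edges inside it. Every subgraph $J \subseteq G'$ with an edge has $e_J \le 2v_J-2$. Lemma~\ref{lem:rounding} with $k=1$ colours the edges between the parts so that $G'$ has no monochromatic cycle, not even one of length two. Colour the edges inside each part using Lemma~\ref{lem:degenerate}.

  Suppose that a critical graph $F \subseteq G$ is monochromatic. A cycle of $F$ that meets two parts would contract to a nontrivial closed trail in $G'$, and hence yield a monochromatic cycle there. As $F$ is $2$-connected, it must lie inside a single part $P$, and this part satisfies~\eqref{eq:dense}. Thus $F$ is triangle-free and $2$-degenerate. Deleting vertices of degree at most two until only three remain shows that $e_F \le 2(v_F-3)+2 = 2v_F-4$. Consequently,
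  \[
    t \le \frac{e_F-1}{v_F-2} \le 2 - \frac{1}{v_F-2} < 2 - \frac{1}{|P|} \le \frac{e(P)}{|P|} \le m(G) \le t,
  \]
  a contradiction.
\end{proof}

\end{document}
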